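# The Simultaneous Conjugacy Problem in Groups of Piecewise Projective Homeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the conjugacy problem, and more generally the simultaneous conjugacy problem, in the Lodha–Moore groups. We do the same for Monod's groups $H(A)$, where $A$ is any finitely generated ring of real algebraic numbers, and we describe centralizers. We also construct a recursive subring $A\subseteq\mathbb Q$ for which the conjugacy problem in $H(A)$ is unsolvable.

## Introduction

For a subring $A\subseteq\mathbb R$, Monod [12] defined a group $H(A)$ of piecewise $\mathrm{PSL}_2(A)$ homeomorphisms of the line. These groups have no non-abelian free subgroups and are non-amenable when $A\neq\mathbb Z$. Lodha and Moore [9] found a finitely presented non-amenable group $G_0$ of piecewise projective homeomorphisms, the first torsion-free finitely presented counterexample to the von Neumann–Day problem. Lodha [8] proved that it has type $F_\infty$. It belongs to a family of four *Lodha–Moore groups* [14], which differ in their behavior at infinity.

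The *simultaneous conjugacy problem* for a group $G$ takes as input two tuples $(y_1,\dots,y_k)$ and $(z_1,\dots,z_k)$. It asks whether some $g\in G$ satisfies $gy_ig^{-1}=z_i$ for all $i$. The case $k=1$ is Dehn's conjugacy problem.

**Theorem A.** *The simultaneous conjugacy problem is solvable in each of the four Lodha–Moore groups. In particular, $G_0$ has solvable conjugacy problem.*

**Theorem B.** *If $A$ is a finitely generated ring of real algebraic numbers, then the simultaneous conjugacy problem is solvable in $H(A)$.*

In both theorems the algorithm returns a conjugator when there is one. Finite generation cannot be weakened to computability.

**Theorem C.** *There is a recursive subring $A\subseteq\mathbb Q$ such that $H(A)$ has solvable word problem and unsolvable conjugacy problem.*

**Earlier work.** Guba and Sapir [6] solved the conjugacy problem for Thompson's group $F$, which is a subgroup of $G_0$. Brin and Squier [1] characterized conjugacy of piecewise linear maps by an invariant of Mather type. Kassabov and Matucci ([7], see also [10, Chapter 4]) solved the simultaneous conjugacy problem in $F$ and in other piecewise linear groups. Their *linearity boxes* and *stair algorithm* rebuild a conjugator from its initial germ, and we use both tools.

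The closest work to ours is by Matucci and de Oliveira-Tosti [11]. They carried the stair algorithm and the Mather invariant over to the uncountable group $H(\mathbb R)$, where they characterized conjugacy and computed centralizers. As far as we know, decidability was open for the groups in Theorems A and B, even for $k=1$.

The piecewise linear solution reduces to finitely many possible initial germs. This fails for projective maps, because a bump can lie in a piecewise projective flow, and its centralizer is then often not cyclic. We show that this is the only obstruction, that it can be detected, and that it leads to a single conjugacy question for $2\times2$ matrices.

Section 1 states a general theorem. Section 2 treats one orbital, and Section 3 proves the general theorem. Section 4 deduces Theorems A, B and C. The matrix computation is in the Appendix.

## 1. The groups $H(\Gamma,B,E)$

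Write $\mathbb P^1=\mathbb R\cup\{\infty\}$. A *Möbius map* is an element of $\mathrm{PSL}_2(\mathbb R)=\mathrm{PGL}_2^+(\mathbb R)$. It is *algebraic* if it has a matrix with algebraic entries. Maps act on the left, and piecewise projective maps have finitely many pieces unless we say otherwise.

We identify a one-sided germ of such a map with the corresponding Möbius map. A *breakpoint* is a point where the two germs differ. The two sides of $\infty$ are denoted by $\pm\infty$. Let $L=\{t\mapsto t+n : n\in\mathbb Z\}$.

**Definition 1.1.** Let $\mathrm{PSL}_2(\mathbb Z)\le\Gamma\le\mathrm{PSL}_2(\mathbb R)$, let $B\subseteq\mathbb P^1$ be $\Gamma$-invariant, and let $E\subseteq\{-\infty,+\infty\}$. We denote by $H(\Gamma,B,E)$ the group of orientation-preserving piecewise projective homeomorphisms of $\mathbb P^1$ fixing $\infty$ such that

- all pieces are in $\Gamma$ and all breakpoints are in $B$, and
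- the germs at the sides in $E$ belong to $L$.

**Requirements 1.2.** We assume the following.

- **(R1)** The elements of $\Gamma$ are algebraic, and we can decide whether an algebraic Möbius map is in $\Gamma$. We can also decide whether a fixed point of a non-trivial element of $\Gamma$ is in $B$.
- **(R2)** Either $B$ contains the fixed points of all hyperbolic elements of $\Gamma$, or $\Gamma\le\mathrm{PGL}_2^+(\mathbb Q)$ and $B=\mathbb P^1(\mathbb Q)$.
- **(R3)** If $\infty\notin B$, then the stabilizer of $\infty$ in $\Gamma$ is $L$, and $E=\{-\infty,+\infty\}$.
- **(R4)** We can decide whether two non-elliptic elements of $\Gamma$ are conjugate in $\Gamma$.

An element is given by its finite list of breakpoints and pieces. Products, inverses and fixed sets are computable by exact arithmetic with real algebraic numbers.

**Theorem 1.3.** *Under (R1)–(R4), there is an algorithm that solves the simultaneous conjugacy problem in $H(\Gamma,B,E)$ and returns a conjugator when one exists.*

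We will use the following elementary facts.

**Remark 1.4.** Let $u$ be parabolic or hyperbolic. Its centralizer in $\mathrm{PSL}_2(\mathbb R)$ is a one-parameter group $T(u)$, which acts simply transitively on each component of $\mathbb P^1\setminus\mathrm{Fix}(u)$. Hence, given $v$, a point $s\notin \mathrm{Fix}(u)$ and a point $s'$, at most one Möbius map $\gamma$ satisfies
$$\gamma u\gamma^{-1}=v,\qquad \gamma(s)=s'.$$
If the data are algebraic, then $\gamma$ is algebraic, and we can decide whether it exists and compute it.

## 2. Conjugators on one orbital

In Sections 2 and 3 we fix $G=H(\Gamma,B,E)$ and two tuples $y=(y_1,\dots,y_k)$ and $z=(z_1,\dots,z_k)$ in $G$. They generate subgroups $Y$ and $Z$. For a word $w$, we write $w(y)$ and $w(z)$ for its values on the two tuples. Whenever a computed necessary condition for conjugacy fails, the current search stops with a negative answer.

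An *orbital* of a group is a component of the set of points that it moves. The group $Y$ has finitely many orbitals, and they are computable. At each end of each orbital, some $y_i$ has a non-trivial germ. Every $Y$-orbit in an orbital accumulates at both ends, since its supremum and infimum are fixed by $Y$.

Fix orbitals $W=(p,q)$ of $Y$ and $W'=(p',q')$ of $Z$. An *orbital conjugator* is an increasing piecewise projective homeomorphism $g:W\to W'$ with $gy_i=z_ig$ for all $i$. Its germs at $p$ and $q$ are its *initial* and *final* germs.

### 2.1. The linearity boxes

Choose $f=y_i^{\pm1}$ that moves the points of $W$ near $p$ to the left, and let $f'=z_i^{\pm1}$, with the same index and sign. An orbital conjugator can exist only if $f'$ behaves in the same way at $p'$. We can then compute $b\in W$ and $b'\in W'$ such that:

- on $(p,b]$, the map $f$ agrees with a Möbius map $u$ and moves every point to the left;
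- on $(p',b']$, the map $f'$ agrees with a Möbius map $v$ and moves every point to the left.

**Lemma 2.1 (Linearity Box).** *Let $g$ be an orbital conjugator with initial germ $\gamma$, and let $t\in(p,b]$. If at least one of $g(t)$ and $\gamma(t)$ lies in $(p',b']$, then $g(t)=\gamma(t)$.*

*Proof.* Comparing initial germs gives $\gamma u=v\gamma$. For large $n$ we therefore have
$$v^n\gamma(t)=\gamma u^n(t)=gf^n(t)=(f')^n g(t).$$
The maps $v^n$ and $(f')^n$ are injective and agree on $(p',b']$. The conclusion follows. $\square$

The mirror argument gives computable points $d\in W$ and $d'\in W'$ with the following property. Every orbital conjugator $g$ agrees with its final germ at each $t\ge d$ for which $g(t)\ge d'$.

### 2.2. The stair algorithm

The next result is the form of the algorithm of [7, 11] that we need for tuples.

**Proposition 2.2 (Stair Algorithm).** *Let $\gamma$ be an algebraic Möbius map. There is at most one orbital conjugator with initial germ $\gamma$. We can decide whether it exists and construct it. The same holds for a prescribed final germ.*

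*Proof.* We may assume $\gamma(p)=p'$. Choose $a\in(p,b]$ with $\gamma((p,a])\subseteq(p',b']$. Suppose that $g$ is an orbital conjugator with initial germ $\gamma$. By Lemma 2.1, $g=\gamma$ on $(p,a]$. Thus, for every word $w$,
$$g=w(z)\,\gamma\, w(y)^{-1}\quad\text{on }(p,\,w(y)(a)]. \tag{1}$$

By enumeration we find words $w_1,w_2$ with $w_1(y)(a)>d$ and $w_2(z)(\gamma(a))>d'$. Both searches terminate whether or not $g$ exists. Let $w\in\{w_1,w_2\}$ be the word for which $c=w(y)(a)$ is larger. Then $c>d$ and $g(c)>d'$, so $g$ is a single Möbius map on a neighborhood of $[c,q)$ in $W$.

Consequently $g$ is given by (1) up to $c$, and beyond $c$ by the left germ of (1) at $c$. This leaves one explicit candidate. We check whether it is an orbital conjugator with initial germ $\gamma$. The statement for final germs is symmetric. $\square$

### 2.3. The linearizing map

Let $W_f\subseteq W$ be the orbital of $\langle f\rangle$ with left endpoint $p$. Let $I$ be the component of $\mathbb P^1\setminus\mathrm{Fix}(u)$ containing $(p,b]$. Define
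$$\varphi:W_f\to I,\qquad \varphi(t)=u^{-n}f^n(t)\quad\text{for any } n\geq 0 \text{ with } f^n(t)\le b.$$
This is a homeomorphism, it is the identity near $p$, and $\varphi f=u\varphi$.

On each interval $(p,t]$ with $t\in W_f$, the map $\varphi$ is computable, has finitely many pieces, all in $\Gamma$, and has its breakpoints in $B$. Breakpoints may, however, accumulate at the right endpoint of $W_f$. We define $\varphi':W'_{f'}\to I'$ in the same way from $f'$ and $v$.

**Lemma 2.3.** *An orbital conjugator $g$ with initial germ $\gamma$ satisfies $\varphi' g=\gamma\varphi$ on $W_f$. In particular, given algebraic points $x\in W_f$ and $x'\in W'$, the condition $g(x)=x'$ leaves at most one possibility for $\gamma$, and we can compute it.*

*Proof.* For $t\in W_f$ and $n$ large,
$$\varphi'g(t)=v^{-n}gf^n(t)=v^{-n}\gamma u^n\varphi(t)=\gamma\varphi(t).$$
If $g(x)=x'$, then $x'\in W'_{f'}$ and $\gamma(\varphi(x))=\varphi'(x')$. Now apply Remark 1.4. $\square$

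## 3. The simultaneous conjugacy problem

### 3.1. Matching the fixed sets

List the orbitals of $Y$ and of $Z$ from left to right. A conjugator in $G$ sends the $j$-th orbital of $Y$ to the $j$-th orbital of $Z$, and it preserves $B$. We may therefore assume that the two lists have the same length. We may also assume that the induced correspondence of endpoints is a well-defined bijection which respects $\pm\infty$ and membership in $B$.

Suppose that an endpoint of an orbital of $Y$ is not in $B$. Some $y_i$ has a non-trivial germ there, and this germ is the same on both sides. So the point is also an endpoint of an orbital on the other side. We call it a *joint*.

A *chain* is a maximal sequence of orbitals connected by joints, taken in the cyclic order of $\mathbb P^1$. The union of its orbitals and joints is either an open arc with endpoints in $B$ or the whole circle.

A *chain conjugator* consists of an orbital conjugator for each orbital of the chain, such that the two germs at each joint are equal. It is *admissible* if its pieces are in $\Gamma$, its breakpoints are in $B$, and its germs at those ends of its orbitals which belong to $E$ are in $L$.

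**Lemma 3.1.** *Let $(p,q)$ and $(p',q')$ be intervals in $\mathbb R$, possibly unbounded, whose endpoints are algebraic or infinite. Let $\gamma,\delta\in\Gamma$ carry the end $p$ to $p'$ and the end $q$ to $q'$, respectively. Then we can construct an increasing homeomorphism $(p,q)\to(p',q')$ with pieces in $\Gamma$, breakpoints in $B$, initial germ $\gamma$ and final germ $\delta$.*

*Proof.* Choose rational points $p<p_1<p_2<q_2<q_1<q$ such that $\gamma$ has no pole in $(p,p_2]$, $\delta$ has no pole in $[q_2,q)$, and $\gamma(p_2)<\delta(q_2)$.

Suppose first that $\Gamma\le\mathrm{PGL}_2^+(\mathbb Q)$ and $B=\mathbb P^1(\mathbb Q)$. Subdivide $[p_2,q_2]$ and $[\gamma(p_2),\delta(q_2)]$ into the same number of Farey intervals. Map corresponding intervals to each other by elements of $\mathrm{PSL}_2(\mathbb Z)$. Use $\gamma$ and $\delta$ on the two remaining intervals.

Now suppose that $B$ contains all hyperbolic fixed points. The fixed pairs of hyperbolic elements of $\mathrm{PSL}_2(\mathbb Z)$ are dense in $\mathbb P^1\times\mathbb P^1$. So there is such an element $h$ with attracting point in $(\gamma(p_1),\gamma(p_2))$ and repelling point in $(q_2,q_1)$.

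For large $n$, the pole $r$ of $h^n$ lies in $(q_2,q_1)$, and $h^n([p_1,q_2])\subset(\gamma(p_1),\gamma(p_2))$. Hence $h^n-\gamma$ changes sign at a point $s\in(p_1,p_2)$. Likewise, $h^n-\delta$ changes sign at a point $s'\in(q_2,r)$.

A parabolic map moves all points other than its fixed point in the same direction. Therefore $s$ and $s'$ are hyperbolic fixed points of $\gamma^{-1}h^n$ and $\delta^{-1}h^n$, and they lie in $B$. We use $\gamma$ on $(p,s]$, then $h^n$ on $[s,s']$, and $\delta$ on $[s',q)$. Suitable $h$ and $n$ are found by enumeration. $\square$

**Proposition 3.2.** *The tuples $y$ and $z$ are conjugate in $G$ if and only if every chain has an admissible chain conjugator. From these chain conjugators we can construct a conjugator in $G$.*

*Proof.* A conjugator in $G$ restricts to an admissible conjugator on each chain.

Conversely, suppose that admissible chain conjugators are given. It remains to define the map on each maximal interval in $\mathbb R$ fixed pointwise by $Y$. Any homeomorphism onto the corresponding interval for $Z$ satisfies the conjugacy equations there.

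We apply Lemma 3.1 to each such interval. At a finite endpoint we prescribe the germ of the adjacent chain conjugator, and at an infinite endpoint we prescribe the identity.

The resulting map has pieces in $\Gamma$ and satisfies the conditions imposed by $E$. Its finite breakpoints are in $B$. If $\infty\notin B$, then $\infty$ is a joint or an interior point of $\mathrm{Fix}(Y)$, and in neither case is it a breakpoint. So the map belongs to $G$. $\square$

### 3.2. Conjugators on a chain

We first observe that a proposed germ can always be tested.

**Lemma 3.3.** *An algebraic germ at one end of one orbital extends to at most one chain conjugator. We can decide whether it extends to an admissible one, and construct the extension.*

*Proof.* Apply Proposition 2.2 on that orbital. The germ at a joint prescribes the germ on the next orbital, so we can continue along the chain in both directions. If the chain is the whole circle, we check that the germs agree at the last joint. Admissibility is decidable by (R1). $\square$

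**Proposition 3.4.** *We can decide whether a chain $C$ has an admissible chain conjugator, and construct one if it does.*

*Proof.* There are four cases. In the first three we produce finitely many germs to test with Lemma 3.3.

*Case 1: $Y$ acts as a non-abelian group on some orbital $W$ of $C$.*

By Hölder's theorem, a group acting freely on an open interval is abelian [13, Section 2.2]. So we can find, by enumeration, a word $w$ such that $w(y)$ is non-trivial on $W$ and has a fixed point in $W$.

The set $\partial\,\mathrm{Fix}(w(y))\cap W$ is finite and non-empty. Let $x$ be its least point, and define $x'\in W'$ in the same way from $w(z)$. Every orbital conjugator sends $x$ to $x'$.

Choose a word $w_0$ with $w_0(y)(x)\in W_f$. Every orbital conjugator sends this point to $w_0(z)(x')$. By Lemma 2.3, only one initial germ has to be tested.

From now on, $Y$ acts as an abelian group on every orbital of $C$. We may assume the same for $Z$ on the corresponding orbitals.

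*Claim.* An element $h\in Y$ that is non-trivial on one orbital of $C$ has no fixed point in any orbital of $C$.

Indeed, for an orbital $W$ of $C$, the set $\partial\,\mathrm{Fix}(h)\cap W$ is finite and $Y$-invariant. It is therefore fixed pointwise by $Y$, and so it is empty. Thus $h$ is either trivial on $W$ or has no fixed point there. In the latter case its germs at both ends are non-trivial, so it is also non-trivial on the orbitals across the adjacent joints. This proves the Claim.

Fix a generator $y_i$ that is non-trivial on $C$. On each orbital we take $f=y_i^{\pm1}$ in Section 2, with the appropriate sign. Then $W_f=W$ and $W'_{f'}=W'$. Since $y_i$ commutes with $Y$ on $C$, we have:

$(*)$ *If $g$ is an admissible chain conjugator, then so is $gy_i^n$ for every $n\in\mathbb Z$.*

*Case 2: some orbital of $C$ has an end in $E$.*

At that end, $y_i$ has germ $t+m$ with $m\ne0$, and an admissible conjugator has germ $t+n$ with $n\in\mathbb Z$. By $(*)$, it suffices to test $0\le n<|m|$.

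By (R3), Case 2 includes every chain having $\infty$ as a joint. In the remaining cases, $C$ is thus a sequence of adjacent intervals of $\mathbb R$, and $E$ imposes no condition on it.

For each orbital $W=(p,q)$ of $C$, choose $c\in W$ such that $f$ is a single Möbius map on an open interval containing $[c,q)$. Let $\Delta$ be the finite, computable set of breakpoints of $\varphi$ in $[f(c),c)$. The identity $\varphi=u^{-1}\varphi f$ shows that the set of breakpoints of $\varphi$ in $[f(c),q)$ is exactly
$$\bigcup_{n\ge0}f^{-n}(\Delta). \tag{2}$$
Thus $\Delta$ records the breakpoints of the Mather invariant of $f$ (compare [1, 11]). Define $\Delta'$ similarly on $W'$.

*Case 3: on some orbital of $C$, one of $\Delta$ and $\Delta'$ is non-empty.*

An orbital conjugator $g$ is a Möbius map near $q$, and $\varphi'g=\gamma\varphi$ by Lemma 2.3. So, near $q$, it carries the breakpoints of $\varphi$ onto those of $\varphi'$. By (2), both $\Delta$ and $\Delta'$ must be non-empty.

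Fix $x\in\Delta$. For large $n$, there are $x'\in\Delta'$ and $m\geq 0$ with $gf^{-n}(x)=(f')^{-m}(x')$. This gives $gf^{m-n}(x)=x'$. By $(*)$, we may therefore restrict the search to conjugators with $g(x)\in\Delta'$. Lemma 2.3 leaves at most $|\Delta'|$ germs to test.

*Case 4: all the sets $\Delta$ and $\Delta'$ are empty.*

On every orbital, $\varphi$ and $\varphi'$ now have finitely many pieces, all in $\Gamma$, and their breakpoints are in $B$. Let $u_j$ and $v_j$ be the initial germs of $y_j$ and $z_j$ on a given pair of orbitals. Each $u_j$ commutes with $u$, so for $t\in W$ and $n$ large,
$$\varphi y_j(t)=u^{-n}y_jf^n(t)=u^{-n}u_jf^n(t)=u_j\varphi(t).$$
Similarly, $\varphi'z_j=v_j\varphi'$.

We claim that an admissible chain conjugator exists if and only if, on the first orbital of $C$, some $\gamma\in\Gamma$ satisfies
$$\gamma u_j\gamma^{-1}=v_j\qquad(j=1,\dots,k). \tag{3}$$

Necessity follows by taking initial germs. Conversely, suppose that (3) holds, so that $\gamma u\gamma^{-1}=v$. The point $p$ is the attracting fixed point of $u$ or its only fixed point, and likewise for $p'$ and $v$. Hence $\gamma(p)=p'$ and $\gamma(I)=I'$. Therefore
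$$g=(\varphi')^{-1}\gamma\varphi$$
is an orbital conjugator with initial germ $\gamma$, pieces in $\Gamma$ and breakpoints in $B$.

Its final germ belongs to $\Gamma$ and conjugates the final germs of the $y_j$ to those of the $z_j$. At a joint, these are also the initial germs on the next orbital. So the final germ of $g$ solves (3) for that orbital. Repeating the construction along $C$ proves the claim.

Finally, (3) is decidable. By (R4) we can decide whether $u$ and $v$ are conjugate in $\Gamma$. If they are, we find a conjugator $\gamma_0\in\Gamma$ by enumeration. Any other lies in $\gamma_0T(u)$, and all the $u_j$ belong to the abelian group $T(u)$. Thus (3) has a solution in $\Gamma$ exactly when $\gamma_0$ is a solution. $\square$

Propositions 3.2 and 3.4 prove Theorem 1.3.

### 3.3. Centralizers

**Corollary 3.5.** *The centralizer of a non-trivial finitely generated subgroup $Y\le G$ is a direct product of finitely many groups, each of one of the following types:*

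1. *the group of all elements of $G$ supported on a maximal arc fixed pointwise by $Y$;*
2. *an infinite cyclic group;*
3. *the centralizer in $\Gamma$ of a parabolic or hyperbolic element with a fixed point in $B$.*

*Proof.* Take $z=y$. An element of the centralizer preserves each chain and each maximal fixed arc. The endpoints of these sets are in $B$, so its restrictions to them, extended by the identity, belong to $G$. This gives the product decomposition.

A chain in Case 1 contributes the trivial group. In the other cases, taking an initial germ embeds the factor in $T(u)\cong\mathbb R$, by Lemma 3.3. In Cases 2 and 3, the factor contains the infinite cyclic group generated by the restriction of $y_i$ with finite index, so it is infinite cyclic. In Case 4, its image is the whole centralizer of $u$ in $\Gamma$. $\square$

## 4. Examples

### 4.1. The Lodha–Moore groups

By a theorem of Thurston (see [9]), Thompson's group $F$ is the group of increasing piecewise $\mathrm{PSL}_2(\mathbb Z)$ homeomorphisms of $\mathbb R$ with rational breakpoints.

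The *standard Farey intervals* are $[-\infty,0]$, $[0,+\infty]$, and the intervals obtained from them by repeatedly splitting at mediants. Each has the form $J=\gamma[0,\infty]$ for a unique $\gamma\in\mathrm{PSL}_2(\mathbb Z)$. Let $c_J$ agree with $t\mapsto\gamma(2\gamma^{-1}(t))$ on $J$ and with the identity elsewhere. These maps are the generators $y_s$, for non-empty $s$, of [9, Section 3].

For $E\subseteq\{-\infty,+\infty\}$, let $G_E$ be generated by $F$ and by all $c_J$ such that $J$ has no endpoint in $E$. These are the four Lodha–Moore groups [9, 14], and $G_0=G_{\{-\infty,+\infty\}}$.

Put $\Gamma_2=\mathrm{PGL}_2^+(\mathbb Z[\tfrac12])$. We need an intrinsic description of $G_E$. For a related local description, see Farley [4].

**Proposition 4.1.** *We have $G_E=H(\Gamma_2,\mathbb P^1(\mathbb Q),E)$.*

*Proof.* All generators of $G_E$ lie in the group on the right.

Every element of $\Gamma_2$ has an integer matrix with coprime entries, unique up to sign. Its determinant is $2^e$ for some $e\ge0$, and we call $e$ the *height*. Let $g\in H(\Gamma_2,\mathbb P^1(\mathbb Q),E)$. We use induction on the largest height of a piece of $g$. If this is zero, then $g\in F$.

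Otherwise, partition the line into standard Farey intervals $J$ such that $g$ is a single Möbius map on each $g^{-1}(J)$. Consider one such piece of height $e>0$, with primitive matrix $M$. The reduction of $M$ modulo $2$ has rank one. Write $J=\gamma[0,\infty]$, and let $v_1,v_2$ be the columns of $\gamma$. The image of $M$ modulo $2$ is spanned by $v_1$, $v_2$ or $v_1+v_2$.

In the last case we split $J$ at its mediant, and $v_1+v_2$ becomes a column for both halves. So we may assume that the image is spanned by $v_1$ or $v_2$.

On $J$, the maps $c_J$ and $c_J^{-1}$ have matrices $\gamma\,\mathrm{diag}(2,1)\,\gamma^{-1}$ and $\gamma\,\mathrm{diag}(1,2)\,\gamma^{-1}$. For one of them, say $N$, all entries of $NM$ are even. The integer matrix $NM/2$ has determinant $2^{e-1}$.

We multiply $g$ on the left by these maps $c_J^{\pm1}$, which have disjoint supports. This lowers the largest height. If $J$ has an endpoint in $E$, the corresponding piece lies in $L$ and has height zero, so $c_J$ is not used. By induction, $g\in G_E$. $\square$

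*Proof of Theorem A.* We check Requirements 1.2 for $\Gamma=\Gamma_2$ and $B=\mathbb P^1(\mathbb Q)$. Conditions (R1)–(R3) are immediate.

For (R4), let $U,V$ be rational matrices of two non-trivial elements of $\Gamma_2$. After rescaling, a conjugator is a matrix $X$ over $\mathbb Z[\frac12]$ with $\det X\in\{1,2\}$ and $XU=\lambda VX$, where $\lambda\in\mathbb Q$ and $\lambda^2=\det U/\det V$. There are at most four pairs $(\det X,\lambda)$, and Lemma A.1 decides each of them.

A word in the generators of $G_E$ can be converted into a list of pieces. Theorem 1.3 and Proposition 4.1 now apply. A conjugator can be rewritten as a word by enumeration. $\square$

A non-trivial element of $\Gamma_2$ with a rational fixed point has centralizer $\mathbb Z[\frac12]$ if it is parabolic, and $\mathbb Z$ if it is hyperbolic. So these are the possible factors of type 3 in Corollary 3.5.

### 4.2. Monod's groups

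Let $P_A$ be the set of fixed points of hyperbolic elements of $\mathrm{PSL}_2(A)$. By definition, $H(A)=H(\mathrm{PSL}_2(A),P_A,\emptyset)$.

Suppose that $A$ is a finitely generated ring of real algebraic numbers, with field of fractions $K$. Its integral closure is the ring $\mathcal O_S$ of $S$-integers of $K$, for a finite set $S$ of primes. This ring is a finitely generated $A$-module, so
$$m\mathcal O_S\subseteq A\subseteq\mathcal O_S \tag{4}$$
for some integer $m\ge1$. The ring $\mathcal O_S/m\mathcal O_S$ is finite, and hence membership in $A$ is decidable. Also, $A/dA$ is finite for every non-zero $d\in A$.

*Proof of Theorem B.* Membership in $\mathrm{PSL}_2(A)$ is decidable, and (R2) holds by definition. Condition (R4) follows from Lemma A.1 with determinant $1$, applied to the pairs $(U,V)$ and $(U,-V)$.

Suppose that $A=\mathbb Z$. A fixed point of a non-trivial element lies in $P_A$ exactly when it is irrational. The stabilizer of $\infty$ is $L$, so we may take $E=\{-\infty,+\infty\}$ without changing the group. Thus (R1) and (R3) hold.

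Suppose that $A\neq\mathbb Z$. Since $K$ has a real embedding, $\mathcal O_S$ has a unit of infinite order. By (4), a power of it is a unit of $A$.

Let $p\in\mathbb P^1(K)$. Choose a matrix $M$ over $A$ with determinant $d\ne0$ and $M(\infty)=p$. Choose a unit $\varepsilon>1$ of $A$ with $\varepsilon\equiv1\pmod{dA}$. Then
$$M\,\mathrm{diag}(\varepsilon,\varepsilon^{-1})\,M^{-1}$$
is a hyperbolic element of $\mathrm{SL}_2(A)$ fixing $p$. So $P_A$ contains $\mathbb P^1(K)$, and in particular it contains $\infty$ and all parabolic fixed points. Again (R1) and (R3) hold, and Theorem 1.3 applies. $\square$

### 4.3. An unsolvable example

*Proof of Theorem C.* Fix a recursively enumerable, non-recursive set $\mathcal K\subseteq\mathbb N$. Enumerate it so that at stage $s$ at most one number appears, and this number is at most $s$.

We construct a set of primes $P$, starting from $\{2\}$, and auxiliary primes $r_0,r_1,\dots$ Each new prime is chosen larger than all primes chosen before it. Stage $s$ has two steps.

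1. Choose $r_s\equiv1\pmod3$ such that every current element of $P$ is a cube modulo $r_s$. Such primes exist, since infinitely many primes split completely in the field generated by a primitive cube root of unity and the cube roots of these elements.
2. If $n$ appears in $\mathcal K$ at this stage, add to $P$ a prime that is a primitive root modulo $r_n$ and is congruent to $1$ modulo every other $r_j$ with $j\le s$. Dirichlet's theorem provides one.

The primes chosen at stage $s$ exceed $s$, so $P$ is recursive. No $r_n$ belongs to $P$.

Let $A=\mathbb Z[1/p:p\in P]$. This is a recursive subring of $\mathbb Q$. It contains $\mathbb Z[\frac12]$, so $P_A$ contains all rational points by Section 4.2. Thus the lists of pieces describing elements of $H(A)$ form a recursive set. Products and equality are computable, so the word problem is solvable.

For $n\in\mathbb N$ and $b\in\mathbb Z$, write $r=r_n$ and define
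$$h_{n,b}(t)=4^{\,r-1}\Big(t-\frac br\Big)+\frac br .$$
By Fermat's little theorem its constant term is an integer, so $h_{n,b}\in H(A)$.

Suppose that $g\in H(A)$ conjugates $h_{n,1}$ to $h_{n,b}$. Then so does its germ at $+\infty$. This germ has the form $t\mapsto\varepsilon^2t+\beta$, with $\varepsilon\in A^\times$ and $\beta\in A$, and it sends $1/r$ to $b/r$. Conversely, any such affine map is a conjugator in $H(A)$. Hence the two elements are conjugate exactly when
$$b\equiv\varepsilon^2\pmod{r_nA}\quad\text{for some }\varepsilon\in A^\times. \tag{5}$$

Let $b_n$ be the square of a primitive root modulo $r_n$. If $n\in\mathcal K$, then $A^\times$ maps onto $\mathbb F_{r_n}^\times$, and (5) holds for $b=b_n$. If $n\notin\mathcal K$, then every unit of $A$ is a cube modulo $r_n$, while $b_n$ is not, so (5) fails. A solution of the conjugacy problem would therefore decide $\mathcal K$. $\square$

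Our argument uses a common fixed point, and it does not treat circle maps with irrational rotation number.

**Question 4.2.** Is the conjugacy problem solvable in the group of piecewise $\Gamma_2$ homeomorphisms of $\mathbb P^1$ with rational breakpoints?

## Appendix: Conjugacy of matrices

Far more general decision procedures for $S$-arithmetic groups are due to Grunewald and Segal [5]. We give a direct argument for the case we need. It uses standard algorithms in number fields: factoring ideals, testing whether an ideal of a ring of $S$-integers is principal and finding a generator, and computing in $S$-unit groups [2, 3].

**Lemma A.1.** *Let $A$ and $K$ be as in Section 4.2. Given non-scalar matrices $U,V\in M_2(K)$ and $c\in K^\times$, we can decide whether there is $X\in M_2(A)$ with $XU=VX$ and $\det X=c$.*

*Proof.* We may assume that $U$ and $V$ have the same characteristic polynomial. Compute $X_0\in\mathrm{GL}_2(K)$ with $X_0U=VX_0$. The solutions of $XU=VX$ over $K$ are the matrices $X_0\xi$, where $\xi$ lies in the two-dimensional algebra $R=K[U]$. The determinant condition becomes $N(\xi)=c'$, where $N$ is the norm of $R$ and $c'=c/\det X_0$. Let $m$ be as in (4).

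*Case 1: $R$ is a field or $R\cong K\times K$.*

Let $\mathcal O$ be the integral closure of $\mathcal O_S$ in $R$, and set
$$\Lambda=\{\xi\in R: X_0\xi\in M_2(\mathcal O_S)\}.$$
By clearing denominators, we compute an integer $d\ge1$ with $d\mathcal O\subseteq\Lambda\subseteq d^{-1}\mathcal O$.

For any solution $\xi$, the ideal $d\xi\mathcal O$ is integral and has norm $d^2c'\mathcal O_S$. There are finitely many such ideals. Testing them for principality gives elements $\xi_1,\dots,\xi_l\in d^{-1}\mathcal O$ such that every solution has the form $\xi_j\varepsilon$ with $\varepsilon\in\mathcal O^\times$.

For each $j$, the units satisfying $N(\varepsilon)=c'/N(\xi_j)$ form either the empty set or a coset of the group of units of norm one. Since the unit groups are finitely generated and computable, we can find a representative of this coset and generators of that group.

Whether $X_0\xi_j\varepsilon$ belongs to $M_2(A)$ depends only on $\varepsilon$ modulo $md^2\mathcal O$, because
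$$X_0\xi_j\,md^2\mathcal O\subseteq mX_0\Lambda\subseteq M_2(m\mathcal O_S)\subseteq M_2(A).$$
We compute the image of the coset in the finite ring $\mathcal O/md^2\mathcal O$ and test each of its elements.

*Case 2: $R=K[\eta]$, with $\eta\neq0$ and $\eta^2=0$.*

Write $\xi=\alpha+\beta\eta$. The norm equation is $\alpha^2=c'$, which leaves at most two values of $\alpha$. Fix one of them. We must decide whether
$$\alpha X_0+\beta X_0\eta\in M_2(A)$$
for some $\beta\in K$.

A non-zero entry of $X_0\eta$ gives a computable integer $d\geq 1$ such that every solution $\beta$ lies in $d^{-1}\mathcal O_S$. Choose an integer $d'\geq1$ with $d'X_0\eta\in M_2(\mathcal O_S)$. The condition depends only on $\beta$ modulo $md'\mathcal O_S$, so only finitely many classes have to be tested. $\square$
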